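# Nearly coincident lower and upper bounds on the excitation threshold of DNLS lattices

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove explicit bounds on Weinstein's excitation threshold for the focusing DNLS equation on $\mathbb Z^N$ with power nonlinearity $\sigma\ge 2/N$. For unit coupling and anharmonicity, the simplest of them is
$$2N(\sigma+1)-1-\frac1\sigma<\mathcal R_{\rm thresh}^{\,\sigma}<2N(\sigma+1)-1 .$$
Finer bounds involve only minima of explicit functions of one variable. They determine $\mathcal R_{\rm thresh}^{\,\sigma}$ within a factor $1.1$ for all admissible $N$ and $\sigma$, within $1.00015$ for $N=1$, and within $1+10^{-\sigma-1}$ for $N\ge2$, $\sigma\ge1$. They also give sharp asymptotics for large $N$ or $\sigma$. The lower estimates proposed on numerical grounds by Cuevas, Karachalios and Palmero follow as corollaries.

## 1. Introduction

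Nonlinear lattices support time-periodic, spatially localized states, known as discrete breathers. A standard model for them, used for waveguide arrays, condensates in optical lattices and polarons [1], is the focusing discrete nonlinear Schrödinger (DNLS) equation
$$\mathrm i\dot\psi_n+\epsilon(\Delta_d\psi)_n+\Lambda|\psi_n|^{2\sigma}\psi_n=0,\qquad n\in\mathbb Z^N,\quad \epsilon,\Lambda,\sigma>0,\tag{1.1}$$
where $\Delta_d$ is the nearest-neighbor Laplacian. We ask how much power is needed to form a ground state breather $\psi_n=e^{\mathrm i\Omega t}\phi_n$.

For $\phi\in\ell^2$ write
$$M[\phi]=\sum_n|\phi_n|^2,\qquad D[\phi]=(-\Delta_d\phi,\phi)_2,\qquad P_s[\phi]=\sum_n|\phi_n|^{2s+2}.$$
Equation (1.1) conserves the power $M$ and the Hamiltonian $\mathcal H=\epsilon D-\Lambda P_\sigma/(\sigma+1)$.

Flach, Kladko and MacKay [2] predicted thresholds for breathers at and above a critical dimension. Weinstein [3] proved that for $\sigma\ge2/N$ the numbers
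$$J=J(N,\sigma)=\inf_{\phi\ne0}\frac{D\,M^\sigma}{P_\sigma},\qquad 
\mathcal R_{\rm thresh}=\left[\frac{(\sigma+1)\epsilon J}{\Lambda}\right]^{1/\sigma}\tag{1.2}$$
are positive. He also proved that $\mathcal H$ has a minimizer of power $\mathcal R$ when $\mathcal R>\mathcal R_{\rm thresh}$, and none when $0<\mathcal R<\mathcal R_{\rm thresh}$. The number $1/J$ is the best constant in a discrete Gagliardo–Nirenberg inequality. We state our results in terms of $J$.

Cuevas, Karachalios and Palmero [4] obtained
$$\frac{\sqrt{2\kappa-1}}{\kappa}\cdot\frac{4N}{2\sigma+1}<J<4N\tag{1.3}$$
with an unspecified $\kappa>1/2$. From computations for $N\le3$ they proposed $\kappa=1$ for $\sigma\ge1$, and $\kappa=3$ for all $\sigma\ge2/N$. Even with $\kappa=1$, the two sides of (1.3) differ by the factor $2\sigma+1$.

Later work has treated the construction of ground states [5], general nonlinearities [6], point defects [7] and the attainment of best constants [8]. For $\sigma=2/N$, Ji and Sheng [9] showed that the threshold lies strictly below the critical mass of the continuum equation. For the cubic lattice, numerical and variational values are known from the polaron problem [10], but trial functions bound $J$ only from above. Ilyin, Laptev and Zelik [11] found sharp constants when the $\ell^{2\sigma+2}$ norm is replaced by the $\ell^\infty$ norm, which again bounds $J$ from above. We know of no earlier rigorous lower bound close to the true value.

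Our simplest result is that, for all $N\ge1$ and $\sigma\ge2/N$,
$$2N-\frac1\sigma<J<2N-\frac1{\sigma+1}.\tag{1.4}$$
Section 2 proves (1.4) and two finer pairs of bounds, in three steps.

1. We show that exponential profiles, the usual variational ansatz [10, 12], are almost optimal in a family of inequalities on $\mathbb Z$. The argument is a lattice substitute for that of Sz.-Nagy [13] on the line.
2. We pass to $\mathbb Z^N$ by lifting the dimension (Proposition 2.1). This method is due to Laptev and Weidl [14]. Frank, Gontier and Lewin [15] applied it to one-bound-state constants in $\mathbb R^N$.
3. For $\sigma\ge1$ we show that the relevant optimizers have a single dominant site. This reduces the problem, up to a small explicit error, to the Green function extremals of [11] (Proposition 2.2).

Section 3 proves the accuracy of the bounds and their asymptotics. Decimal constants come from evaluating the displayed formulas, and no simulations are used.

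## 2. Two-sided analytical bounds for $\mathcal R_{\rm thresh}$

### 2.1. Inequalities on the chain

Fix $c\ge2$. For $k\ge1$ put $s=c/k$ and $b=c+k-1$, and define
$$Q_{c,k}[u]=\frac{D\,M^{b}}{P_s^{\,k}},\qquad j_k=j_k(c)=\inf_{0\ne u\in\ell^2(\mathbb Z)}Q_{c,k}[u].$$
With the probability weights $\pi_n=|u_n|^2/M$ we have $Q_{c,k}=(D/M)(\sum_n\pi_n\pi_n^s)^{-c/s}$. By the power mean inequality, $Q_{c,k}$ and $j_k$ are nondecreasing in $k$.

After taking absolute values, translating and scaling, we need only consider *normalized* sequences, meaning $0\le u_n\le u_0=1$. These satisfy $Q_{c,k}\ge M^{c-2}Q_{2,k}$.

Set
$$r=r(x)=\frac{1-x}{1+x},\qquad m(t)=\frac{1+t^2}{1-t^2},\qquad a_s(x)=\frac{2(r^2-r^{2s+2})}{1-r^2}.$$

**Lemma 2.1.** *Each $a_s$ is convex and decreasing on $(0,1]$. For every normalized $u\in\ell^2(\mathbb Z)$ there is $x\in(0,1]$ such that*
$$D\ge2x,\qquad M\ge m(r(x)),\qquad M-P_s\ge l\,a_s(lx)\tag{2.1}$$
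*for all $s>0$ and all integers $1\le l\le1/x$.*

**Proof:** Put $r=e^{-y}$, so that $x=\tanh(y/2)$ and
$$a_s=2\int_0^s e^{-(1+2v)y}\frac{y}{\sinh y}\,dv .$$
Write the integrand as $e^{-h(y)}$. Then $h'=1+2v+\coth y-1/y\ge1$, so it decreases. Its second derivative in $x$ has the sign of $h'(h'-\tanh(y/2))-h''$.

The quantity $d=1/y-1/\sinh y$ satisfies $0\le d\le\min(y/6,1/y)<1/2$. Hence
$$h'-\tanh(y/2)=1+2v-d>\tfrac12,\qquad h''=\frac1{y^2}-\frac1{\sinh^2y}\le \frac{2d}y\le\tfrac13 .$$
This proves convexity. The function $m(r(x))=(x+1/x)/2$ is convex as well.

Moving outward from the origin, delete every entry of $u$ that is not strictly smaller than all preceding entries on that side. Pad with zeros if necessary. This does not increase $D$, $M$ or any $M-P_s$. We may therefore assume that both halves of $u$ are monotone, and we set $x=D/2$.

For a sequence $1=v_0\ge v_1\ge\dots\to0$, the numbers $w_n=v_n^2-v_{n+1}^2$ are probability weights. When $w_n>0$, put $x_n=(v_n-v_{n+1})/(v_n+v_{n+1})$. Since $r(x_n)=v_{n+1}/v_n\ge v_{n+1}$,
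$$w_nx_n=(v_n-v_{n+1})^2,\qquad w_n\,m(r(x_n))=v_n^2+v_{n+1}^2,$$
$$\tfrac12w_n\,a_s(x_n)\le v_{n+1}^2-v_{n+1}^{2s+2}.$$
Apply Jensen's inequality to the two halves of $u$, with weights $w_n/2$. The mean of the $x_n$ is $x$, and we obtain (2.1) for $l=1$.

For general $l$, split each half into the $l$ sequences $(1,v_i,v_{i+l},v_{i+2l},\dots)$, $1\le i\le l$. Every entry off the origin occurs exactly once. By Cauchy–Schwarz, the squared differences of these $2l$ sequences sum to at most $l^2D$. With weights $w_n/(2l)$, the mean of the new $x_n$ is thus at most $lx$. Jensen's inequality gives $(M-P_s)/l\ge a_s(lx)$. ⋄

The integer $l$ controls broad profiles. If $x\le x_0\le3/8$, choose $l$ with $lx\in[x_0/2,x_0]$. Then $D(M-P_s)\ge2lx\,a_s(lx)$. The functions
$$xa_1(x)=\frac{2x(1-x)^2}{(1+x)^2},\qquad xa_2(x)=\frac{4x(1-x)^2(1+x^2)}{(1+x)^4}$$
are log-concave on $(0,3/8]$, since their logarithms have second derivative at most $6-x^{-2}$. It therefore suffices to evaluate them at $x_0/2$ and $x_0$. This gives
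$$\begin{aligned}
\tfrac{27}4D(M-P_1)&>2&&\text{if }x\le3/8,\\
4D(M-P_2)&\ge5/3&&\text{if }x\le1/3,\\
4D(M-P_2)&>1.748&&\text{if }x\le5/16.
\end{aligned}\tag{2.2}$$

Now define two functions that differ in a single denominator:
$$\begin{aligned}
F_k^-(t)&=2\,\frac{1-t}{1+t}\,m(t)^b\Big(1+\frac{2t^{2s+2}}{1-t^2}\Big)^{-k},\\
F_k^+(t)&=2\,\frac{1-t}{1+t}\,m(t)^b\Big(1+\frac{2t^{2s+2}}{1-t^{2s+2}}\Big)^{-k},
\end{aligned}
\qquad f_k^\pm=\min_{0\le t\le1/2}F_k^\pm(t).\tag{2.3}$$

**Lemma 2.2.** *For every integer $k\ge1$, $\ f_k^-\le j_k\le f_k^+$.*

**Proof:** The profile $u_n=t^{|n|}$ has $Q_{c,k}=F_k^+(t)$, which gives the upper bound. For the lower bound, take a normalized $u$ and the number $x$ of Lemma 2.1.

If $k\ge2$ and $x\le3/8$, then $P_1^2(M-P_1)\le4M^3/27$ and (2.2) give
$$Q_{c,k}\ge Q_{2,2}>2=F_k^-(0).$$
If $k=1$ and $x\le1/3$, then $M\ge5/3$ and $Q_{2,1}\ge4D(M-P_2)\ge5/3$. Hence
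$$Q_{c,1}\ge(5/3)^{c-1}>\tfrac65(17/15)^c>F_1^-(1/4).$$

In the remaining cases $t=r(x)<1/2$. Put $A=a_s(x)$, so that $m(t)-A=1+2t^{2s+2}/(1-t^2)\ge1$. By (2.1),
$$Q_{c,k}\ge2x\,\Phi(M),\qquad \Phi(y)=y^b(y-A)^{-k}.$$
On $(A,\infty)$ the function $\Phi$ decreases up to $y_0=bA/(c-1)$ and increases afterwards. If $m(t)\ge y_0$, we obtain $Q_{c,k}\ge2x\Phi(m(t))=F_k^-(t)$.

Otherwise $y_0-A=kA/(c-1)>1$. Since $A<1$, this forces $k\ge2$, and therefore $x>3/8$. Moreover
$$\Phi(y_0)=(b/k)^b(y_0-A)^{c-1}>e^{c-1},$$
so $Q_{c,k}>3e/4>2$. ⋄

To evaluate these bounds we use
$$\mu(b)=\min_{0\le t\le1/2}2\,\frac{1-t}{1+t}\,m(t)^b=\frac{2b^b}{(b-1)^{(b-1)/2}(b+1)^{(b+1)/2}},\qquad b\ge2 .$$
The minimum is attained at $t=b-\sqrt{b^2-1}$, and
$$\log\frac2{\mu(b)}=\sum_{i\ge1}\frac{b^{1-2i}}{2i(2i-1)}.\tag{2.4}$$
We also abbreviate
$$\tau=t^{2s},\qquad \nu=\frac{2t^2}{1+t^2},\qquad \Pi=1-\nu+\nu\tau,\qquad \rho(t)=\frac{(1+t)(1+t^2)}{2t(1-t)}.$$
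Then $F_k^-=2\frac{1-t}{1+t}m(t)^{c-1}\Pi^{-k}$. This is nondecreasing in $c$ and, by the power mean inequality, in $k$.

**Lemma 2.3.** *A minimizer $t$ of $F_k^-$ satisfies $t\le3/10$ if $k=1$. For real $k\ge2$ it satisfies*
$$t\le1/5,\qquad (c+k)(1-\tau)\le\rho(t)\Pi .\tag{2.5}$$
*Furthermore,*
$$f_1^-\ge\frac{\mu(c)}{1+2.2\,(0.09)^{c+1}}>2-\frac1c,\qquad f_k^+\le\mu(b)<2-\frac1{b+1},\tag{2.6}$$
*and $j_1(2)>1.537$, $j_2(2)>1.67$.*

**Proof:** Minimizers are positive, because $(F_k^-)'(0)<0$. Differentiation gives
$$\frac{1-t^4}{4t}(\log F_k^-)'=b-\frac{\tau\,(k+c-ct^2)}{\Pi}-\frac{1+t^2}{2t}
\ \ge\ (1-\nu)\Big[\frac{(c+k)(1-\tau)}\Pi-\rho(t)\Big].\tag{2.7}$$
In particular, the second inequality of (2.5) holds at every critical point.

Let $k=1$. For $t\le1/2$ we have $\Pi\ge3/5$ and $(1+c)\tau\le3t^4$. The middle expression in (2.7) is thus at least $2-5t^4-(1+t^2)/(2t)$. This function is concave, and positive at $3/10$ and $1/2$. So $F_1^-$ increases on $[3/10,1/2]$.

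Let $k\ge2$. On $[2/5,1/2]$, comparison with $c=k=2$ gives
$$F_k^-(t)\ge\frac{2(1+t^2)^3}{(1+t)^2(1-t^2+2t^4)^2}>2 ,$$
since the fraction increases there and exceeds $2.005$ at $t=2/5$.

On $[1/5,2/5]$ the function $\rho$ is convex, with $\rho(1/5)=3.9$, $\rho(1/3)=10/3$ and $\rho(2/5)<3.4$. Hence $\rho\le\min\{3.9,\,4\log(1/t)\}$ there. The $k$-derivative of $(1-t^{4/k})^{-1}$ is at most $1/(4\log(1/t))$, so
$$\frac{\rho\,\Pi}{1-\tau}=\rho\Big(\frac1{1-\tau}-\nu\Big)\le\rho\Big(\frac1{1-t^2}-\nu+\frac{k-2}{4\log(1/t)}\Big)\le3.9+(k-2)<c+k .$$
There is no critical point in this interval, and (2.5) follows.

Bounding the last factor of $F_k^-$ at a minimizer gives the first inequality of (2.6) and, for $c=2$, $f_2^-\ge\mu(3)(301/300)^{-2}$. The two numerical bounds follow from $\mu(2)=8/\sqrt{27}$ and $\mu(3)=27/16$. Finally, (2.4) and $2.2\,(0.09)^{c+1}\le1/(100c^2)$ yield
$$\log\frac2{f_1^-}\le\frac1{2c}+\frac1{18c^2}+\frac1{100c^2}<-\log\Big(1-\frac1{2c}\Big),$$
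$$\log\frac2{\mu(b)}>\frac1{2b}>-\log\Big(1-\frac1{2b+2}\Big).\qquad ⋄$$

### 2.2. Bounds in every dimension

For $\Omega>0$ let
$$B_{N,s}(\Omega)=\sup_{0\ne\phi\in\ell^2(\mathbb Z^N)}\frac{\|\phi\|_{2s+2}^2}{D+\Omega M},\qquad Z_b=\frac{b^b}{(b+1)^{b+1}}.$$
Since $\sup_\Omega\Omega^b(D+\Omega M)^{-b-1}=Z_b/(DM^b)$, we have
$$\sup_{\Omega>0}\Omega^\sigma B_{N,\sigma}^{\,\sigma+1}=\frac{Z_\sigma}J,\qquad \sup_{\Omega>0}\Omega^bB_{1,c/k}^{\,b+1}=\frac{Z_b}{j_k}.\tag{2.8}$$

**Lemma 2.4.** *For integers $k\ge2$ and all $\Omega>0$,*
$$B_{k,c/k}(\Omega)^{b+1}\le\frac{Z_b}{j_k}\,B_{k-1,c/(k-1)}(\Omega)^{b}.$$

**Proof:** Let $q=(b+1)/c$, the exponent conjugate to $1+c/k$. Write $B'=B_{k-1,c/(k-1)}(\Omega)$. Take a finitely supported $V\ge0$ on $\mathbb Z^k$ with $\|V\|_q^{-b-1}=(Z_b/j_k)(B')^b$. For $n'\in\mathbb Z^{k-1}$ define
$$W(n')^b=(Z_b/j_k)\,\|V(n',\cdot)\|_q^{b+1}.$$
Then $\|W\|_{b/c}=1/B'$, and $b/c$ is conjugate to $1+c/(k-1)$.

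By (2.8), $B_{1,c/k}(W(n'))\,\|V(n',\cdot)\|_q\le1$ whenever $W(n')>0$. Let $D''$ be the part of $D$ coming from edges in the last direction. Apply Hölder's inequality first on each line in that direction, and then on each transverse hyperplane:
$$\sum V|\phi|^2\le D''+\sum W|\phi|^2\le D+\Omega M .$$
Taking the supremum over $V$ proves the claim. ⋄

**Proposition 2.1.** *Let $N\ge1$, $\sigma\ge2/N$ and $c=N\sigma$. Then*
$$N\Big(\prod_{k=1}^Nj_k\Big)^{1/N}\le J\le Nj_N .\tag{2.9}$$
*Consequently (1.4) holds, and*
$$J_-:=N\Big(\prod_{k=1}^Nf_k^-\Big)^{1/N}\le J\le Nf_N^+=:J_+ .\tag{2.10}$$

**Proof:** Iterate Lemma 2.4, multiply by $\Omega^c$ and use (2.8). This gives
$$\Big(\frac{Z_\sigma}J\Big)^N\le\prod_{k=1}^N\frac{Z_{c+k-1}}{j_k}.$$
The numerators telescope to $c^c/(c+N)^{c+N}=(Z_\sigma/N)^N$, which proves the lower bound in (2.9). The product $\phi_n=u_{n_1}\cdots u_{n_N}$ has quotient $NQ_{c,N}[u]$ in (1.2), which proves the upper bound.

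Lemma 2.2 now gives (2.10). Since $j_k\ge j_1$, (2.6) gives $N(2-1/c)<J<N(2-1/(c+N))$, which is (1.4). ⋄

### 2.3. Green function bounds for $N\ge2$ and $\sigma\ge1$

Let $G=(\Omega-\Delta_d)^{-1}\delta_0$, that is,
$$G_n(\Omega)=\frac1{(2\pi)^N}\int_{[-\pi,\pi]^N}\frac{\cos(n\cdot y)\,dy}{\Omega+2\sum_i(1-\cos y_i)} .$$
It is positive, and $\sum_nG_n=1/\Omega$. Put $p=2\sigma+2$ and
$$S=\frac1{G_0},\qquad \gamma_n=\frac{G_n}{G_0},\qquad \eta_\sigma=\sum_{n\ne0}\gamma_n^{2\sigma+2},\qquad L=\sum_{n\ne0}\gamma_n=\frac S\Omega-1 .$$
By Cauchy–Schwarz, $S|\phi_0|^2\le D+\Omega M$, with equality for $\phi=G$.

Let $\gamma$ denote the value of $\gamma_n$ at the neighbors of the origin. Then $S=\Omega+2N(1-\gamma)$.

For $N=2$, the classical elliptic integral formula [16] says that $S(\Omega)$ is the arithmetic–geometric mean of $\Omega$ and $\Omega+8$. Truncated to three decimals,
$$S(1)=3.936\ldots,\quad S(\tfrac74)=4.906\ldots,\quad S(\tfrac52)=5.791\ldots,\quad S(3)=6.356\ldots\tag{2.11}$$
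Set $\Omega_2=7/4$, and $\Omega_N=2$ for $N\ge3$.

**Lemma 2.5.** *With $\lambda=2/(\Omega+2)$,*
$$\frac1{\Omega+2N}\le\gamma\le\frac1{\Omega+2N-(2N-1)\lambda},\tag{2.12}$$
$$0\le\eta_\sigma-2N\gamma^p\le(\lambda\gamma)^{p-1}\,\frac{2N}\Omega\,\big(1-(\Omega+1)\gamma\big).\tag{2.13}$$
*For $\Omega\ge\Omega_N$ we have $L\le N$ and $\eta_1<\min\{10^{-2},\,N/(N+2)^3\}$.*

**Proof:** By the maximum principle, the largest $\gamma_n$ at graph distance at least two from the origin occurs at distance exactly two. Such a site has at most two neighbors at distance one. The equation at that site bounds its value by $\lambda\gamma$.

The equation at a neighbor of the origin now gives (2.12). The $\gamma_n$ at distance at least two sum to $L-2N\gamma=2N(1-(\Omega+1)\gamma)/\Omega$, which gives (2.13).

Each $\gamma_n$ is nonincreasing in $\Omega$, again by the maximum principle. It suffices to prove the last assertion at $\Omega_N$. For $N=2$, (2.11) and (2.13) give $\gamma<0.211$, $L<2$ and $\eta_1<0.0093$. For $N\ge3$ we have $L=N(1-\gamma)$, $\gamma\le(N+5/2)^{-1}$ and
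$$\eta_1\le N\gamma^3(1+13\gamma)/8<0.43\,N(N+5/2)^{-3}.\qquad ⋄$$

**Lemma 2.6.** *For $\Omega\ge\Omega_N$,*
$$1+\eta_\sigma\le(SB_{N,\sigma})^{\sigma+1}\le1+K\eta_\sigma,\qquad K=(1-1.4\sqrt{\eta_1})^{-4}<2 .\tag{2.14}$$
*In addition, $1/B_{2,1}(1)>3.787$.*

**Proof:** Write $B=B_{N,\sigma}(\Omega)$. The trial function $G$ gives the lower bound, and in particular $SB\ge1$.

The supremum $B$ is attained, by the following standard argument. Take a maximizing sequence with $D+\Omega M=1$. Since $P_\sigma\le\|\phi\|_\infty^{2\sigma}M$, a translated subsequence has a nonzero weak limit. Let $y\in(0,1]$ be the value of $D+\Omega M$ at this limit. The Brezis–Lieb lemma [17] gives $1\le y^{\sigma+1}+(1-y)^{\sigma+1}$, so $y=1$.

Normalize a maximizer by $0\le u\le u_0=1$. Put $X=P_\sigma[u]-1$ and $\theta=\sigma/(\sigma+1)$. The Euler–Lagrange equation is
$$B(1+X)^\theta u=G+G*h,\qquad h=u^{p-1}-\delta_0 .\tag{2.15}$$

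*Step 1: $X<1$.* Evaluate (2.15) at the origin. Using $\theta\ge1/2$, $u^{p-1}\le(u^p)^{3/4}$ and Hölder's inequality, we get
$$(SB)^2\le\frac{\big(1+\min\{gX^{3/4},\bar L\}\big)^2}{1+X}\tag{2.16}$$
for any $g\ge\eta_1^{1/4}$ and $\bar L\ge L$. This holds for every $\Omega>0$.

Suppose $g<1/2$ and $\bar L\ge1$. The derivative of $(1+gv^3)^2/(1+v^4)$ has the sign of $3g-2v+gv^4$, which is convex and negative at $v=1$. So for $X\ge1$ the right side of (2.16) is at most
$$\max\Big\{\frac{(1+g)^2}2,\ \frac{(1+\bar L)^2}{1+(\bar L/g)^{4/3}}\Big\}.\tag{2.17}$$
For $\Omega\ge\Omega_N$ take $g=\eta_1^{1/4}$ and $\bar L=N$. By Lemma 2.5, (2.17) is less than $1$. Since $SB\ge1$, we conclude that $X<1$.

*Step 2: $X\le K\eta_\sigma$.* The function $v=G*h$ satisfies $\|v\|_p^2\le B(h,v)_2$, so $\|v\|_p\le BX^{1-1/p}$. Take the $\ell^p$ norm of (2.15) over $n\ne0$. With $\xi=X^{1/p}$ this gives
$$\xi\big[(1+X)^\theta-X^\theta\big]\le\eta_\sigma^{1/p}\le\eta_1^{1/4}<10^{-1/2}.\tag{2.18}$$
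Since $X\le\xi^4<1$ and $\theta\ge1/2$, the bracket is at least $\sqrt{1+\xi^4}-\xi^2$. Therefore $\xi+\sqrt{\xi^2+\xi^{-2}}>\sqrt{10}$. The left side is convex, and is less than $3.1$ at $\xi=0.38$ and at $\xi=1$. Hence $\xi<0.38$.

The bracket in (2.18) is also at least $1-\xi^{2\sigma}$. This gives first $\xi^2\le1.4\sqrt{\eta_1}$, and then
$$X\le\eta_\sigma(1-\xi^{2\sigma})^{-2\sigma-2}\le\eta_\sigma(1-\xi^2)^{-4}\le K\eta_\sigma .$$
For the middle inequality, expand the logarithm and note that each $(\sigma+1)\xi^{2i\sigma}$, $i\ge1$, decreases in $\sigma$.

Finally, $D[u]+\Omega M[u]\ge S$ gives $(SB)^{\sigma+1}\le1+X$. This proves (2.14).

*Step 3: the case $N=2$, $\sigma=\Omega=1$.* By (2.11) and (2.13) we may take $\bar L=2.94$ and $g=0.031^{1/4}<0.42$. Then (2.17) is less than $1.08$. For $v=X^{1/4}\le1$,
$$(1+0.42v^3)^2-1.08(1+v^4)\le0.84v^3-0.9v^4-0.08<0 .$$
So (2.16) gives $(SB)^2\le1.08$, and $1/B>3.787$. ⋄

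It remains to exclude low frequencies, where optimizers may be broad. Put $\widehat\Omega=5/2$ for $N=2$, and $\widehat\Omega=2N$ for $N\ge3$.

**Lemma 2.7.** *For $0<\Omega\le\Omega_N$, $\ \Omega^\sigma B_{N,\sigma}(\Omega)^{\sigma+1}\le\widehat\Omega^{\,\sigma}S(\widehat\Omega)^{-\sigma-1}$.*

**Proof:** We have $B_{N,\sigma}\le B_{N,1}$, $\Omega<\widehat\Omega$ and $\Omega^\sigma B^{\sigma+1}=\Omega^{(\sigma-1)/2}(\Omega B^2)^{(\sigma+1)/2}$. It therefore suffices to treat $\sigma=1$.

*Case $N\ge3$.* Let $M_i$ be the power on the hyperplane $n_N=i$. Write $D=D'+D''$, where $D'$ counts the edges inside these hyperplanes. Then
$$P_1\le\frac{D'\sup_iM_i}{J(N-1,1)},\qquad \sup_iM_i\le\frac{D''+\Omega M}{\sqrt{\Omega(\Omega+4)}} .$$
The second bound is the one-dimensional Green function inequality applied to the sequence $\sqrt{M_i}$. Since $D'(D''+\Omega M)\le(D+\Omega M)^2/4$, for $\Omega\le2$ we obtain
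$$\frac1{4\Omega B_{N,1}^2}\ge\sqrt3\,J(N-1,1).$$
On the other hand, (2.12) gives $S(\widehat\Omega)^2/(4\widehat\Omega)\le(4N-\frac12)^2/(8N)$.

For $N\ge4$ this is less than $2N<\sqrt3(2N-3)$, and (1.4) applies. For $N=3$ it is less than $5.52<3.2\sqrt3$, while (2.9) and Lemma 2.3 give $J(2,1)>3.2$.

*Case $N=2$.* By (2.11), $S(\widehat\Omega)^2/\widehat\Omega<13.42$. We must show that $B_{2,1}^{-2}\ge13.42\,\Omega$ on $(0,7/4]$.

First let $\Omega\le1/2$. For a normalized $u$ on $\mathbb Z$ put $E=D+\Omega(M-P_2)$. We claim that $E^2\ge1.748\,\Omega$. If $x\le x_0=5/16$, this follows from (2.2). If $x\ge x_0$, convexity gives $|a_2'(x)|\le|a_2'(x_0)|<4$, so
$$E\ge2x+\Omega a_2(x)\ge2x_0+\Omega a_2(x_0).$$
Hence $E^2\ge8\Omega x_0a_2(x_0)>1.748\,\Omega$ in this case too.

Since $(E+\Omega P_2)^3\ge\frac{27}4E^2\Omega P_2$, the claim gives $B_{1,2}^{-3}\ge\frac{27}4(1.748)\Omega^2$. Lemma 2.4 with $c=k=2$ then yields
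$$B_{2,1}^{-2}\ge8\sqrt{1.748\cdot1.67}\;\Omega>13.66\,\Omega\qquad(\Omega\le1/2).$$

The function $1/B_{2,1}$ is concave, being an infimum of affine functions. By the last bound and Lemma 2.6 (with $\eta_1(7/4)<0.0093$), it exceeds $2.61$, $3.787$ and $4.86$ at $\Omega=1/2$, $1$ and $7/4$ respectively. It is therefore at least
$$1.433+2.354\,\Omega\ \text{ on }[\tfrac12,1],\qquad 2.357+1.43\,\Omega\ \text{ on }[1,\tfrac74].$$
In both cases $(\alpha+\beta\Omega)^2\ge4\alpha\beta\Omega>13.42\,\Omega$. ⋄

**Proposition 2.2.** *Let $N\ge2$, $\sigma\ge1$, and*
$$\Psi(\Omega)=\frac{\sigma^\sigma}{(\sigma+1)^{\sigma+1}\,\Omega^\sigma\,G_0(\Omega)^{\sigma+1}} .$$
*Then, with $K=K(\Omega)<2$ as in (2.14),*
$$\min_{\Omega\ge\Omega_N}\frac{\Psi}{1+K\eta_\sigma}\ \le\ J\ \le\ \min_{\Omega\ge\Omega_N}\frac{\Psi}{1+\eta_\sigma}.\tag{2.19}$$
*The ratio of the upper bound to the lower bound is less than $1+10^{-\sigma-1}$.*

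**Proof:** By Lemma 2.7 and $SB\ge1$, the first supremum in (2.8) may be restricted to $\Omega\ge\Omega_N$. Now apply (2.14). The minima exist because $\Psi\to\infty$ as $\Omega\to\infty$. For the ratio, use
$$\frac{1+2\eta_\sigma}{1+\eta_\sigma}\le1+\eta_\sigma,\qquad \eta_\sigma\le\eta_1^{(\sigma+1)/2}<10^{-\sigma-1}.\qquad ⋄$$

## 3. Quantitative study

We first show that (2.10) is uniformly accurate. This includes the range $2/N\le\sigma<1$, which Proposition 2.2 does not cover.

**Proposition 3.1.** *For all $N\ge1$ and $\sigma\ge2/N$ we have $J_+/J_-<1.1$. For $N=1$ we have $J_+/J_-<1.00015$.*

**Proof:** From (2.3),
$$\log\frac{F_k^+(t)}{F_k^-(t)}\le\frac{2k\,t^4\tau(1-\tau)}{1-t^2}.$$
Evaluate this at a minimizer of $F_k^-$. For $k=1$ we have $t\le0.3$ and $\tau\le t^4$, so the right side is below $1.45\cdot10^{-4}$. This settles $N=1$. For $k\ge2$, (2.5) gives
$$\log\frac{f_k^+}{f_k^-}\le\frac{t^3(1+t^2)}{(1-t)^2}\le0.013 .\tag{3.1}$$

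Next we bound the growth of $\varphi(k)=\log f_k^-$ for real $k\ge2$. This function is Lipschitz. Wherever it is differentiable, its derivative equals $\partial_k\log F_k^-$ at a minimizer. Thus
$$\varphi'=-\log\Pi-\frac{\nu\tau\log(1/\tau)}\Pi\le-\log(1-\nu\beta),\qquad 
\beta=1-\tau-\tau\log\frac1\tau\le\frac{(1-\tau)^2}{1+\tau}.$$
Since $\Pi=(1-\nu)(1-\tau)+\tau$, (2.5) implies
$$b\le\frac{1+t^2}{2t}\Big(1+\frac{1+t}{1-t}\cdot\frac\tau{1-\tau}\Big)\le\frac{1+t^2}{2t}\cdot\frac{1+\tau/2}{1-\tau}.$$
Therefore
$$b^2\nu\beta\le\frac{1+t^2}2\cdot\frac{(1+\tau/2)^2}{1+\tau}\le0.585 .$$
As $b\ge3$, we get $\varphi'\le0.61/b^2$.

For the step from $k=1$ to $k=2$, use (2.6) and $(\log\mu)'=-\frac12\log(1-b^{-2})\le0.58/b^2$. These give $\log(f_2^-/f_1^-)\le0.61/(c(c+1))$. So for integers $1\le k\le N$,
$$\log\frac{f_N^-}{f_k^-}\le0.61\Big(\frac1{c+k-1}-\frac1{c+N-1}\Big)\le0.61\Big(\frac1{k+1}-\frac1{N+1}\Big).$$
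The last brackets sum over $k$ to $\sum_{i=1}^{N-1}\frac{i}{(i+1)(i+2)}$. This is at most $N/8$: check $N\le5$ directly, and note that all later terms are below $1/8$. Together with (3.1),
$$\log(J_+/J_-)\le0.013+0.61/8<\log1.1 .\qquad ⋄$$

We turn to asymptotics. Let $J_G=\min_{\Omega>0}\Psi$. This is the constant obtained from (1.2) by replacing $P_\sigma$ with $|\phi_0|^{2\sigma+2}$, so it describes a linear lattice with one nonlinear site.

**Proposition 3.2.** *(a) As $N\sigma\to\infty$ with $N\ge2$ and $\sigma\ge1$,*
$$\frac\Lambda\epsilon\,\mathcal R_{\rm thresh}^{\,\sigma}=2N(\sigma+1)-1+o(1),\qquad 
\frac{J_G}J-1=2N\Big(\frac{1+o(1)}{2N(\sigma+1)}\Big)^{2\sigma+2}.$$

*(b) For fixed $c\ge2$, the limit $j_\infty(c)=\lim_{N\to\infty}J(N,c/N)/N$ exists. It lies between the minima over $[0,1/2]$ of*
$$2\,\frac{1-t}{1+t}\,m(t)^{c-1}\,t^{-4ct^2/(1+t^2)}\qquad\text{and}\qquad 2\,\frac{1-t}{1+t}\,m(t)^{c-1}\,t^{-4ct^2/(1-t^4)} .$$
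*In particular $j_\infty(c)<2$.*

**Proof:** (a) Put $\alpha_0=2N-1/(\sigma+1)$. By (2.12), $S\le\Omega+\alpha_0$ for $\Omega\le2N\sigma$. Taking $\Omega=\sigma\alpha_0$ gives $J_G\le\alpha_0$.

By Lemma 2.7, $\Psi$ has a minimizer $\Omega_G\ge\Omega_N$. Let $\Omega_*$ minimize the left side of (2.19). At both frequencies $\Psi\le2N(1+2\eta_\sigma)$. At either one, write $\alpha=2N(1-\gamma)$ and $\Omega=\sigma\alpha v$. Then
$$\Psi=\alpha v\Big(1+\frac{1/v-1}{\sigma+1}\Big)^{\sigma+1}\ge\alpha\,\frac{(1+v)^2}{4v}.\tag{3.2}$$
Lemma 2.5 gives $\gamma<1/4$ and $\eta_\sigma<10^{-2}$. Hence $v$ stays in a fixed compact subset of $(0,\infty)$, and $\Omega$ is comparable to $N\sigma$.

By (2.12) and (2.13), $\gamma\to0$ and $\eta_\sigma\le\eta_1=O(N\Omega^{-4})\to0$. Now (3.2) forces $v\to1$. At both frequencies we thus have
$$\gamma=\frac{1+o(1)}{2N(\sigma+1)},\qquad \eta_\sigma=2N\gamma^p(1+o(1)),\qquad K\to1 .$$
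By (2.19), $\eta_\sigma(\Omega_G)\le J_G/J-1\le(K\eta_\sigma)(\Omega_*)$. This proves the second formula. The first follows from $\alpha(\Omega_G)\le J_G\le\alpha_0$ and $(\sigma+1)(J_G-J)\to0$.

(b) The sequence $j_k$ is nondecreasing and bounded by $2$. After division by $N$, both sides of (2.9) tend to its limit. The functions $F_k^-$ and $F_k^+$ increase to the two displayed functions, uniformly by Dini's theorem. Lemma 2.2 gives the stated bounds. The second function is below $2$ for small $t>0$. ⋄

We give two critical cases explicitly, with $\epsilon=\Lambda=1$.

*The quintic chain ($N=1$, $\sigma=2$).* Lemmas 2.2 and 2.3 give $1.537<J\le F_1^+(0.27)<1.5385$. Hence
$$2.147<\mathcal R_{\rm thresh}<2.149 .$$
For comparison, (1.3) with $\kappa=1$ gives approximately $(1.55,\,3.46)$.

*The cubic square lattice ($N=2$, $\sigma=1$).* The upper bound in (2.19) at $\Omega=5/2$, with $\eta_1\ge4\gamma^4$, gives $J<3.342$.

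For the lower bound, (2.13) gives $\eta_1(5/2)<0.0043$ and $\eta_1(3)<0.0029$. By (2.14), $1/B_{2,1}$ exceeds $4.86$, $5.77$ and $6.34$ at $\Omega=7/4$, $5/2$ and $3$. Both chords $\alpha+\beta\Omega$ through these values have $\alpha\beta>3.32$. For $\Omega\ge3$ we have $1/B_{2,1}\ge\Omega+3.34$, because $M\ge\|\phi\|_4^2$. Thus $J>3.32$, and
$$6.64<\mathcal R_{\rm thresh}<6.69 .$$
Here (1.3) with $\kappa=1$ gives approximately $(5.33,\,16)$.

Finally, (1.4) implies $J>3N/2$. This proves the lower estimate in (1.3) with $\kappa=1$ for all admissible $\sigma\ge5/6$, in every dimension. It also proves it with $\kappa=3$ for all $N\le3$ and $\sigma\ge2/N$.

In [4], the choice $\kappa=1$ is reported to fail numerically for $N=3$ and $2/3<\sigma<1$. For $\sigma\ge5/6$ this cannot happen for the threshold (1.2). A possible explanation is that the computed curve is the least power along a branch of breathers, which need not be ground states. Our lower bounds do not apply to that quantity.

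## 4. Conclusions

The excitation threshold of the DNLS lattice satisfies the elementary bounds (1.4) throughout the range $\sigma\ge2/N$, with no undetermined parameter. The finer bounds (2.10) and (2.19) fix $\mathcal R_{\rm thresh}$ to better than one percent for every admissible $\sigma\ge1$, and they give its asymptotics.

We have not found a closed formula for the threshold. For $\sigma<1$ our uniform guarantee is a factor $1.1$ for $J$, which becomes $1.1^{1/\sigma}$ for $\mathcal R_{\rm thresh}$. Narrowing this gap is the natural next step.

## References

[1] P. G. Kevrekidis, *The Discrete Nonlinear Schrödinger Equation*, Springer, 2009.

[2] S. Flach, K. Kladko and R. S. MacKay, Energy thresholds for discrete breathers in one-, two-, and three-dimensional lattices, *Phys. Rev. Lett.* **78** (1997) 1207.

[3] M. I. Weinstein, Excitation thresholds for nonlinear localized modes on lattices, *Nonlinearity* **12** (1999) 673.

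[4] J. Cuevas, N. I. Karachalios and F. Palmero, Lower and upper estimates on the excitation threshold for breathers in DNLS lattices, arXiv:0903.2964.

[5] A. G. Stefanov, R. M. Ross and P. G. Kevrekidis, Ground states in spatially discrete nonlinear Schrödinger lattices, arXiv:2111.00118.

[6] Z. He, C. Ji and Y. Tao, Existence of normalized solutions to nonlinear Schrödinger equations on lattice graphs, arXiv:2507.01591.

[7] D. Hennig, Nonlinear discrete Schrödinger equations with a point defect, arXiv:2412.10142.

[8] Z. He and C. Ji, Singular limit of lattice graphs and its application to critical Lane–Emden equations on lattice graphs, arXiv:2606.03150.

[9] C. Ji and K. Sheng, Singular limit of normalized mountain-pass solutions to the nonlinear Schrödinger equation on lattice graphs and metric grids, arXiv:2612.28919.

[10] G. Kalosakas, S. Aubry and G. P. Tsironis, Polaron solutions and normal-mode analysis in the semiclassical Holstein model, *Phys. Rev. B* **58** (1998) 3094.

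[11] A. Ilyin, A. Laptev and S. Zelik, Sharp interpolation inequalities for discrete operators and applications, *Bull. Math. Sci.* **5** (2015) 19.

[12] B. Malomed and M. I. Weinstein, Soliton dynamics in the discrete nonlinear Schrödinger equation, *Phys. Lett. A* **220** (1996) 91.

[13] B. Sz.-Nagy, Über Integralungleichungen zwischen einer Funktion und ihrer Ableitung, *Acta Sci. Math. (Szeged)* **10** (1941) 64.

[14] A. Laptev and T. Weidl, Sharp Lieb–Thirring inequalities in high dimensions, *Acta Math.* **184** (2000) 87.

[15] R. L. Frank, D. Gontier and M. Lewin, The nonlinear Schrödinger equation for orthonormal functions: II. Application to Lieb–Thirring inequalities, arXiv:2002.04964.

[16] A. J. Guttmann, Lattice Green's functions in all dimensions, *J. Phys. A* **43** (2010) 305205.

[17] H. Brezis and E. Lieb, A relation between pointwise convergence of functions and convergence of functionals, *Proc. Amer. Math. Soc.* **88** (1983) 486.
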